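# Quotients of the shift on ω\* beyond weight ℵ₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brian proved that a dynamical system of weight at most $\aleph_1$ is a quotient of the shift on $\omega^*$ if and only if it is weakly incompressible. We extend this in ZFC to all systems of weight at most $\mathfrak c$ that are limits of metrizable systems along a tree. These include all self-maps of first-countable compact ordered spaces. We also show that the characterization can hold for all systems of weight at most $\mathfrak c$ with $\mathfrak c$ arbitrarily large, and that it can fail for a perfectly normal continuum. The last two results answer questions of Dow and Hart.

## 1. Introduction

A *system* $(X,f)$ is a nonempty compact Hausdorff space with a continuous self-map. It is *weakly incompressible* if $f[\overline U]\not\subseteq U$ for every open $U$ with $\emptyset\ne U\ne X$. Let $\sigma$ be the map on $\omega^*$ induced by $n\mapsto n+1$. Call $(X,f)$ a *shift quotient* if there is a continuous surjection $Q:\omega^*\to X$ with $Q\sigma=fQ$. The shift quotients are exactly the abstract $\omega$-limit sets [B1, Theorem 2.4]. Every shift quotient is weakly incompressible [B1, Lemma 2.5] and has weight at most $\mathfrak c$.

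### Previous results

Bowen proved the converse for metrizable systems. Brian [B1] proved it for weight $\le\aleph_1$ and for weight $<\mathfrak p$. This characterizes the shift quotients under CH. He showed that the characterization fails in the Cohen model and under OCA+MA, and left open how to reach weight $\mathfrak c$ when CH fails. His extension to countable semigroup actions [B2] retains the bound $\aleph_1$, and the conjugacies constructed in [B3, BF] use CH.

Let $\mathbb H^*$ be the Čech–Stone remainder of $\mathbb H=[0,\infty)$. Dow and Hart [DH1] proved that every continuum of weight $\le\aleph_1$ is a continuous image of $\mathbb H^*$. They asked:

* Is every perfectly normal continuum an image of $\mathbb H^*$? (Question 7.1, repeated in [DH2].)
* Is it consistent with ¬CH, or better still with MA+¬CH, that every continuum of weight $\mathfrak c$ is an image of $\mathbb H^*$? (Question 7.2.)

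They later found consistent separable and first-countable non-images [DH2, DH3]. To my knowledge, both questions have remained open.

More is known without dynamics. Perfectly normal compacta are images of $\omega^*$ [P], as are products of $\mathfrak c$ compacta of weight $\le\aleph_1$ [BSS]. It is consistent with ¬CH that all compacta of weight $\le\mathfrak c$ are images of $\omega^*$ [BFZ].

### New results

A *tree* is a partial order in which the predecessors of each node are well-ordered. Suppose we have metrizable systems $(X_t,f_t)$ indexed by a tree, with commuting continuous equivariant maps $\pi^t_s:X_t\to X_s$ for $s\le t$. The space of threads
$$\{(x_t):\pi^t_s(x_t)=x_s\text{ whenever }s\le t\},$$
with the coordinatewise map, is called a *tree limit*.

**Theorem A (ZFC).** *A system that is a tree limit is a shift quotient if and only if it is weakly incompressible and has weight at most $\mathfrak c$.*

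Brian's main theorem is the case of the tree $\omega_1$. Branching trees give systems of weight $\mathfrak c$, whatever its value.

A surjection $p$ between compacta is *fully closed*, in Fedorchuk's sense, if $p[A]\cap p[B]$ is finite for all disjoint closed $A,B$.

**Corollary A′ (ZFC).** *In each of the following cases, $(X,f)$ is a shift quotient if and only if it is weakly incompressible.*

1. *$(X,f)$ is a product of at most $\mathfrak c$ systems of weight $\le\aleph_1$.*
2. *$X$ has a fully closed map onto a metrizable compactum with all fibres of weight $\le\aleph_1$.*
3. *$X$ is a first-countable compact linearly ordered space.*

In (2) and (3) the map $f$ is arbitrary. Brian's theorem is also the case of (2) in which the metrizable compactum is a point.

**Theorem B.** *Let $\kappa$ be uncountable and regular with $\kappa^{<\kappa}=\kappa$. There is a ccc extension satisfying $\mathfrak c=\kappa$ and MA($\sigma$-linked) in which a system is a shift quotient if and only if it is weakly incompressible and has weight at most $\mathfrak c$.*

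**Theorem C.** *After adding $\aleph_2$ Cohen reals, there is a perfectly normal continuum that is not a continuous image of $\mathbb H^*$.*

For a continuum $X$, the system $(X,\mathrm{id})$ is weakly incompressible. If it is a shift quotient, then $X$ is an image of $\mathbb H^*$ [B1, Proposition 5.3]. Hence Theorem B answers Question 7.2 positively for ¬CH; I do not obtain full MA. It also shows that $(\omega^*,\sigma^{-1})$ can be a shift quotient when CH fails.

Perfectly normal compacta have weight at most $\mathfrak c$. So Theorem C shows that Question 7.1 is independent of ZFC, and that "perfectly normal" cannot be added to the list in Corollary A′.

Throughout, "almost all" means all but finitely many.

## 2. Reduction to arithmetical constraints

Weak incompressibility is equivalent to *chain transitivity* [B1, Lemma 2.5]: for all $a,b\in X$ and every open cover, there is a sequence $a=x_0,\dots,x_n=b$ such that each pair $f(x_i),x_{i+1}$ lies in a member of the cover.

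Let $(X,f)$ be weakly incompressible. Embed $X$ in a cube $[-1,1]^I$ so that $\vec0\in X$, and let $\Gamma$ be the graph of $f$. Finite products carry the sup metric, and $|F$ denotes projection to the coordinates in $F$.

A *word* is a sequence $(w(0),\dots,w(\ell))$ of rationals in $[-1,1]$ with $\ell\ge1$ and $w(0)=w(\ell)=0$. Identify the set $W$ of words recursively with $\omega$.

For finite nonempty $F\subseteq I$ and $m\ge1$, choose a finite set $E_{F,m}$ of rational points at Hausdorff distance $<1/m$ from $\Gamma|F$. Let $R_{F,m}\subseteq W^F$ consist of the tuples $w$ of words of a common length $\ell$ whose set of steps
$$\{(w(j),w(j+1)):j<\ell\}$$
is at Hausdorff distance $<2/m$ from $E_{F,m}$. This is a recursive relation. A map $h:I\to W$ *satisfies the constraint* $(F,m)$ if $h|F\in R_{F,m}$.

**Lemma 1.**

(a) *Any finitely many constraints can be satisfied simultaneously.*

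(b) *Let $\mathcal D$ be a family of finite subsets of $I$, all containing a fixed $i_0$, such that $(u,v)\in\Gamma$ whenever $(u,v)|F\in\Gamma|F$ for all $F\in\mathcal D$. Suppose that maps $h_j:I\to W$ satisfy each constraint $(F,m)$ with $F\in\mathcal D$ for almost all $j$, and every constraint for infinitely many $j$. Then $(X,f)$ is a shift quotient.*

*Proof.* (a) Let $F$ be the union of the sets involved and $m$ the largest integer involved. Choose $x_1,\dots,x_k\in X$ such that the pairs $(x_i,f(x_i))|F$ are $1/2m$-dense in $\Gamma|F$. Join $\vec0$ to $x_1$, each $f(x_i)$ to $x_{i+1}$, and $f(x_k)$ to $\vec0$, using chains with errors $<1/2m$ on $F$.

Project the resulting loop to $F$ and move its interior points by less than $1/2m$ to make them rational. Its set of steps is at Hausdorff distance $<1/m$ from $\Gamma|F$. Projections do not increase Hausdorff distance, so all the given constraints hold.

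(b) Replace each $h_j(i)$ whose length differs from that of $h_j(i_0)$ by the zero word of the latter length. This spoils no constraint with $i_0\in F$. Each $h_j$ is now a loop in $[-1,1]^I$ based at $\vec0$. Concatenate these loops, identifying consecutive endpoints, to get a sequence $(x_n)$.

For $u\in\omega^*$ put $Q(u)=\lim_u x_n$. Then $Q$ is continuous, and
$$(Q(u),Q(\sigma u))=\lim_u(x_n,x_{n+1}).$$
This pair projects into $\Gamma|F$ for each $F\in\mathcal D$, so it lies in $\Gamma$. Thus $Q$ maps into $X$ and $Q\sigma=fQ$.

For every finite $F\ni i_0$, each point of $X|F$ is a cluster point of $(x_n|F)$. Hence the compact set $Q[\omega^*]$ is dense in $X$, and equals $X$. ∎

## 3. Proof of Theorem A

Only sufficiency needs proof. Let $(X,f)$ be a weakly incompressible tree limit of weight $\le\mathfrak c$ with more than one point.

### Preparing the tree

We may assume that $X$ projects onto each $X_t$. Call $t$ *essential* if some two threads differ at $t$ but agree below $t$. A minimal node at which two threads differ is essential. So $x_t$ is determined by the $x_s$ with $s\le t$ essential. By compactness, every thread over the essential nodes therefore extends uniquely to a full thread.

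Each $t$ has only countably many essential predecessors $s$. Indeed, the kernels of the corresponding maps $\pi^t_s$ form a strictly decreasing well-ordered chain of closed subsets of the metrizable compactum $X_t^2$.

If $t$ is essential, its two witnessing threads can be made to agree outside the cone $\{s:s\ge t\}$. Some set of at most $\mathfrak c$ coordinates separates the points of $X$, and this set must meet every such cone. Hence there are at most $\mathfrak c$ essential nodes. Discard all other nodes.

Embed each $X_t$ in $[-1,1]^\omega$ so that one fixed thread becomes zero. Replace each node by an $\omega$-chain of nodes, one for each real coordinate.

Finally, consider each set $P$ without a maximum, including $\emptyset$, that is the set of strict predecessors of some node. Insert one new node above $P$ and below all nodes with predecessor set $P$. Give it the constant coordinate $0$.

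We now have $\vec0\in X\subseteq[-1,1]^T$ for a tree $T$ with these properties:

* $|T|\le\mathfrak c$, $T$ has a least node $o$, and each set ${\downarrow}t=\{s:s\le t\}$ is countable.
* For incomparable $t,t'$, there is a node with distinct immediate successors $u\le t$ and $u'\le t'$.
* The family $\mathcal D$ of finite chains containing $o$ determines $\Gamma$ as in Lemma 1(b).

The last property follows from compactness, since being a thread and being its image under $f$ are checked below one original node at a time.

### Coherent finite approximations

For finite nonempty $F\subseteq T$, call $A\subseteq W^F$ *large* if it is arithmetical and some finite set of constraints implies $h|F\in A$. For each $F$ there are only countably many large sets. Largeness is preserved by finite intersections, projections and adding unrestricted coordinates. By Lemma 1(a), any finitely many large relations have a common solution. When $F$ is a chain, we list its coordinates in increasing order.

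Write the family of all arithmetical relations on $W$ as an increasing union of finite families $\mathcal A_j$, with $W\in\mathcal A_0$. We may arrange that whenever $A,B\in\mathcal A_j$, every relation of the form
$$\{(w_1,\dots,w_{a+1}):(w_1,\dots,w_a)\in A,\ (w_{i_1},\dots,w_{i_b},w_{a+1})\in B\}$$
belongs to $\mathcal A_{j+1}$. Let $\operatorname{rk}A$ be the least $j$ with $A\in\mathcal A_j$.

The next lemma adapts to trees the coherent finite sets used by Kennedy and Shelah [KS].

**Lemma 2.** *For $t\in T$ and $n<\omega$, there are a finite chain $F_n(t)$ with maximum $t$ and a large $A_n(t)\subseteq W^{F_n(t)}$ such that:*

(i) *If $s=\max(F_n(t)\setminus\{t\})$ exists, then $F_n(t)=F_n(s)\cup\{t\}$ and $A_n(t)$ projects onto $A_n(s)$.*

(ii) *If $G\subseteq{\downarrow}t$ is finite and $B\subseteq W^G$ is large, then $G\subseteq F_n(t)$ and $A_n(t)|G\subseteq B$ for almost all $n$.*

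(iii) *$\operatorname{rk}A_n(t)\le n$ for all $n$, and $n-\operatorname{rk}A_n(t)\to\infty$.*

*Proof.* We use induction on $t$. There are countably many pairs $(G,B)$ as in (ii). Choose finite sets $G_k$ with $\{o,t\}\subseteq G_k\subseteq{\downarrow}t$ and large $B_k\subseteq W^{G_k}$ such that each of these pairs satisfies $G\subseteq G_k$ and $B_k|G\subseteq B$ for almost all $k$.

If $t=o$, choose $n_0<n_1<\cdots$ with $\operatorname{rk}B_k\le n_k-k$. For $n_k\le n<n_{k+1}$, put $F_n(o)=\{o\}$ and $A_n(o)=B_k$.

Otherwise let $G'_k=G_k\setminus\{t\}$ and $s_k=\max G'_k$. By induction, there are $n_0<n_1<\cdots$ such that for all $n\ge n_k$,
$$G_k'\subseteq F_n(s_k),\qquad A_n(s_k)|G'_k\subseteq B_k|G'_k,\qquad \operatorname{rk}A_n(s_k),\ \operatorname{rk}B_k\le n-k-1.$$
For $n_k\le n<n_{k+1}$, put $F_n(t)=F_n(s_k)\cup\{t\}$ and
$$A_n(t)=\{w: w|F_n(s_k)\in A_n(s_k),\ w|G_k\in B_k\}.$$
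This relation is large, projects onto $A_n(s_k)$, and has rank at most $n-k$.

In both cases put $F_n(t)=\{t\}$ and $A_n(t)=W$ for $n<n_0$. Properties (i)–(iii) follow. ∎

### Treating all branches simultaneously

Fix an injection $e:T\to2^\omega$. We use it as in the proof of the Hewitt–Marczewski–Pondiczery theorem. Define the *label*
$$\lambda_n(t)=\big\langle (A_n(s),\,e(s)|n):s\in F_n(t)\big\rangle,$$
regarded as a finite sequence listed in increasing order of $s$. By (iii), the set $L_n=\lambda_n[T]$ is finite. By (i), it is closed under nonempty initial segments.

Call $v:L_n\to W$ *admissible* if $(v\circ\lambda_n)|F_n(t)\in A_n(t)$ for every $t$. This says that, for each label, the values of $v$ on its initial segments satisfy the relation in its last entry. By (i), a partial map with this property, defined on a set closed under nonempty initial segments, extends to an admissible map.

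**Claim.** *For each constraint $(F,m)$ and almost all $n$, there is an admissible $v:L_n\to W$ such that $v\circ\lambda_n$ satisfies $(F,m)$.*

*Proof.* Put $S_n=\bigcup_{t\in F}F_n(t)$. We first show that $\lambda_n$ is injective on $S_n$ for large $n$.

If $t\le t'$ belong to $F$, then eventually $F_n(t)\subseteq F_n(t')$. Distinct nodes of this chain have labels of different lengths.

If $t,t'\in F$ are incomparable, take $r$ with distinct immediate successors $u\le t$ and $u'\le t'$. For large $n$, the chains $F_n(t)$ and $F_n(t')$ begin with $F_n(r)$, followed by $u$ and $u'$ respectively, and $e(u)|n\ne e(u')|n$. So distinct nodes of $F_n(t)\cup F_n(t')$ have distinct labels.

Now choose $h:T\to W$ satisfying $(F,m)$ and the finitely many large relations $A_n(s)$, $s\in S_n$. Put $v(\lambda_n(s))=h(s)$ for $s\in S_n$, and extend $v$ admissibly. ∎

Since $L_n$ and $\mathcal A_n$ are finite, there is a finite nonempty set $H_n$ of admissible maps with the following property. Whenever some admissible map sends a given tuple of labels into a given $R\in\mathcal A_n$, some member of $H_n$ does too.

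List the maps $v\circ\lambda_n$, for $v\in H_n$ and $n<\omega$, as $h_0,h_1,\dots$ in order of $n$. By Lemma 2(ii), each constraint on a chain is satisfied by almost all $h_j$. Each $R_{F,m}$ eventually belongs to $\mathcal A_n$, so by the Claim every constraint is satisfied by infinitely many $h_j$. Lemma 1(b) completes the proof of Theorem A. ∎

## 4. Proof of Corollary A′

We show that each of the systems is a tree limit of weight $\le\mathfrak c$.

Suppose $(Z,g)$ has weight $\le\aleph_1$ and $q$ maps it equivariantly onto a metrizable system $Z_0$. Let $\varphi_\xi$, $\xi<\omega_1$, be continuous real functions separating the points of $Z$. Let $Z_\alpha$ be the image of $Z$ under $q$ and the functions $\varphi_\xi g^k$ with $\xi<\alpha$ and $k<\omega$. This presents $Z$ as the limit of an $\omega_1$-chain of metrizable systems starting at $Z_0$.

Joining such chains at their first node gives:

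(†) *A fibre product, over a metrizable system, of at most $\mathfrak c$ systems of weight $\le\aleph_1$ is a tree limit of weight $\le\mathfrak c$.*

Case (1) follows by taking the base to be a point.

### Case (2)

Let $p:X\to Y$ be the fully closed map, with fibres $X_y$. We need two standard facts.

First, a continuous real function on $X$ is nonconstant on only countably many fibres. To see this, apply full closedness to the preimages of pairs of disjoint closed rational intervals.

Second, for $C\subseteq Y$, the equivalence relation
$$x\sim_Cx'\iff x=x'\ \text{ or }\ p(x)=p(x')\notin C$$
is closed. The only case to check is that of distinct $x,x'\in X_y$ with $y\in C$. Take disjoint closed neighbourhoods of $x$ and $x'$, and delete the finitely many fibres other than $X_y$ that meet both. No point of one resulting neighbourhood is equivalent to a point of the other.

If $|C|\le\aleph_1$, then $X/{\sim_C}$ has weight $\le\aleph_1$. Indeed, its points are separated by $p$ together with, for each $y\in C$, at most $\aleph_1$ functions extended from $X_y$ to $X/{\sim_{\{y\}}}$ by Tietze's theorem.

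Write $y\to y'$ if $f[X_y]\cap X_{y'}$ has at least two points. Applying the first fact to $\aleph_1$ functions on $X$ separating the points of $f[X_y]$ shows that out-degrees are at most $\aleph_1$. Applying it to the functions $\varphi f$, where $\aleph_1$ functions $\varphi$ separate the points of $X_{y'}$, shows the same for in-degrees. So the connected components of this graph have size $\le\aleph_1$. There are at most $\mathfrak c$ of them.

Let $q=(pf^k)_{k<\omega}$. It maps $(X,f)$ onto a metrizable system $X_0\subseteq Y^\omega$. For each component $C$, let $E_C$ be the intersection of $\sim_C$ with the kernel of $q$.

The relation $E_C$ is $f$-invariant. Suppose $x\,E_C\,x'$ and $f(x)\ne f(x')$. Then $x,x'$ lie in a fibre $X_y$ with $y\notin C$. Since $qf(x)=qf(x')$, their images lie in one fibre $X_{y'}$. Now $y\to y'$, so $y'\notin C$ and $f(x)\,E_C\,f(x')$.

Thus each $X/E_C$ is a system of weight $\le\aleph_1$ over $X_0$. A fibre of $q$ lies in a single $X_y$. It maps injectively to $X/E_C$ for the component containing $y$, and to a point for every other component. Hence $X$ is the fibre product of the $X/E_C$ over $X_0$, and (†) applies.

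### Case (3)

By Arhangel'skiĭ's theorem, $X$ has weight $\le\mathfrak c$. By first countability, it has no strictly decreasing $\omega_1$-sequence of closed intervals.

Call a closed equivalence relation on $X$ *good* if it is $f$-invariant, its classes are intervals, and its quotient is metrizable. Countable intersections of good relations are good.

Any two points are separated by a good relation. Indeed, monotone continuous real functions separate points. By Stone–Weierstrass, every continuous real function therefore factors through countably many monotone ones. So each monotone continuous function belongs to a countable family $\mathcal G$ of such functions through which all $gf$, $g\in\mathcal G$, factor. The kernel of $\mathcal G$ is good.

For a good $E$, form a directed graph on its nonsingleton classes: $D\to D'$ if $f[D]\subseteq D'$ and $f$ is nonconstant on $D$. A *block* of $E$ is the union of the classes in one connected component. Out-degrees are at most one, so any two forward paths in a component meet. If $E'\subseteq E$ are good, every block of $E'$ lies in a block of $E$.

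Given a block $Z$ of $E$, choose a class in $Z$. Then choose a good $E'\subseteq E$ that splits this class and every class on its forward path. Put
$$E^Z=E'\cup(E\setminus Z^2).$$
This relation is closed, as is every partition of a compact ordered space into closed intervals. Its quotient is an image of $X/E'$, hence metrizable. It is invariant because no arrow enters $Z$ from outside. So $E^Z$ is good.

Build a tree of height at most $\omega_1$ whose nodes carry pairs $(E_t,Z_t)$. For each chain $b$ containing one node from every level constructed so far, put
$$E_b=\bigcap_{s\in b}E_s,\qquad Z_b=\bigcap_{s\in b}Z_s,$$
with $E_\emptyset=X^2$ and $Z_\emptyset=X$. Every block of $E_b$ that meets $Z_b$ lies in $Z_b$. For each such block $Z$, place a node $t$ directly above $b$, with $Z_t=Z$ and $E_t=(E_b)^Z$.

We claim that $X$ is the limit of the systems $X/E_t$. A thread is a family of $E_t$-classes $D_t$, decreasing along the tree. We must show that $\bigcap_tD_t$ is a single point.

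Build a chain $b$, starting from $\emptyset$, such that the $E_b$-class $D_b=\bigcap_{s\in b}D_s$ lies in $Z_b$. As long as $D_b$ is not a singleton, add the node directly above $b$ whose block contains $D_b$.

Suppose this continues for $\omega_1$ steps, and take $x$ in all the $D_b$. At each step, the forward path of $D_b$ meets the forward path that is split. So the class of some $f^k(x)$ strictly shrinks. One $k$ occurs uncountably often, which is impossible. Hence we reach $D_b=\{x\}$ at a countable stage.

If $t$ belongs to $b$ or lies above $b$, then $x\in D_t$. Otherwise let $s\le t$ be least outside $b$, and let $b'$ be its set of strict predecessors. The class $D_{b'}$ lies in a block different from $Z_s$, so it is not split at any node between $s$ and $t$. Thus $D_t=D_{b'}\ni x$. ∎

## 5. Proof of Theorem B

By Lemma 1, with $\mathcal D$ the family of all finite sets containing $i_0$, the characterization follows from this principle:

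**(U)** *For every set $\Sigma$ of at most $\mathfrak c$ arithmetical formulas that is finitely satisfiable in $\mathbb N$, there is a sequence of assignments of natural numbers to the variables such that each member of $\Sigma$ is true under almost all of them.*

We force (U) by the method of generic embeddings, used by Laver [L] for linear orders and in [BFZ] for Boolean algebras. All types below are consistent with $\mathrm{Th}(\mathbb N)$.

### The iteration

Define a finite-support iteration $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\kappa\rangle$. Conditions are finite partial functions. After stage $\alpha$ we have reals $g_\beta\in\omega^\omega$ for even $\beta<\alpha$, and a complete type $p_\alpha$ in the corresponding variables $x_\beta$. The types increase, and we take unions at limits.

A formula *holds at $n$* if it is true under $x_\beta\mapsto g_\beta(n)$. We maintain:

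(∗) Every formula of $p_\alpha$ holds at almost all $n$.

At even $\alpha$, bookkeeping supplies a $\mathbb P_\alpha$-name for a complete type $p_{\alpha+1}\supseteq p_\alpha$. Thus this type is chosen before forcing with $\mathbb Q_\alpha$.

The conditions of $\mathbb Q_\alpha$ are the pairs $(s,\varphi)$ such that $s\in\omega^{<\omega}$, $\varphi\in p_{\alpha+1}$, and $\exists x_\alpha\varphi$ holds at every $n\ge|s|$. Put $(s',\varphi')\le(s,\varphi)$ if:

* $s'\supseteq s$;
* $\varphi'$ implies $\varphi$ in $\mathbb N$;
* for $|s|\le n<|s'|$, the formula $\varphi$ holds at $n$ when $x_\alpha$ is given the value $s'(n)$.

The stem $s$ can always be lengthened. If $\psi\in p_{\alpha+1}$, then $\exists x_\alpha(\varphi\wedge\psi)\in p_\alpha$. By (∗), after lengthening $s$ we can replace $\varphi$ by $\varphi\wedge\psi$. So (∗) persists when $g_\alpha$ is the union of the generic stems. Moreover, $(s,\varphi)$ forces that $\varphi$ holds at all $n\ge|s|$.

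At odd $\alpha$, put $p_{\alpha+1}=p_\alpha$. Bookkeeping supplies a $\sigma$-linked poset $\mathbb Q_\alpha$ of size $<\kappa$, with a map $\ell_\alpha:\mathbb Q_\alpha\to\omega$ whose fibres are linked.

### The countable chain condition

Call $r\in\mathbb P_\alpha$ *$N$-neat* if, for each even $\beta\in\operatorname{dom}r$, the value $r(\beta)$ is the canonical name of a pair $(s_\beta,\varphi_\beta)$ such that $|s_\beta|=N$ and all free variables of $\varphi_\beta$ have indices in $\operatorname{dom}r$.

**Lemma 3.** *Given $r\in\mathbb P_\alpha$, a finite $E\subseteq\alpha$ and $N_0<\omega$, there are $N\ge N_0$ and an $N$-neat $r'\le r$ with $E\subseteq\operatorname{dom}r'$, such that $r'|\beta$ decides $\ell_\beta(r'(\beta))$ for each odd $\beta\in\operatorname{dom}r'$.*

*Proof.* Use induction on $\alpha$. Only the case $\alpha=\beta+1$ needs an argument, and we may assume $\beta\in\operatorname{dom}r$.

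If $\beta$ is odd, extend $r|\beta$ to decide $\ell_\beta(r(\beta))$ and apply the induction hypothesis.

If $\beta$ is even, extend $r|\beta$ to decide $r(\beta)=(s,\varphi)$. Apply the induction hypothesis, requiring also that $N\ge|s|$ and that the domain contain the indices below $\beta$ of the free variables of $\varphi$. The resulting condition decides the first $N$ values of the relevant reals. We can therefore lengthen $s$ to length $N$ using witnesses for $\exists x_\beta\varphi$. ∎

**Lemma 4.** *Suppose $r\in\mathbb P_\alpha$ is $N$-neat, the free variables of $\theta$ have indices in $\operatorname{dom}r$, and $r\Vdash\theta\in p_\alpha$. Then some $N$-neat $r'\le r$, with the same domain and stems, forces that $\theta$ holds at every $n\ge N$.*

*Proof.* Use induction on $|\operatorname{dom}r|$. If the domain is empty, $\theta$ is a true sentence.

Otherwise let $\beta=\max\operatorname{dom}r$. Since $p_{\beta+1}$ has a $\mathbb P_\beta$-name, $r|\beta$ already forces $\theta\in p_{\beta+1}$. If $\beta$ is odd, apply the induction hypothesis to $r|\beta$ and keep $r(\beta)$.

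If $\beta$ is even, then
$$r|\beta\Vdash\exists x_\beta(\varphi_\beta\wedge\theta)\in p_\beta.$$
Apply the induction hypothesis to this formula. The resulting condition forces $(s_\beta,\varphi_\beta\wedge\theta)\in\mathbb Q_\beta$, and we append this pair. ∎

Now take uncountably many conditions of the form given by Lemma 3. By the $\Delta$-system lemma, two of them, $r$ and $r'$, have the same $N$, the same stems at common even coordinates, and the same $\ell_\beta$-values at common odd coordinates.

We construct an $N$-neat common extension by going through $\operatorname{dom}r\cup\operatorname{dom}r'$ in increasing order.

* At a coordinate in only one domain, copy the given value.
* At a common odd coordinate, take a name for a common extension.
* At a common even coordinate $\beta$, the condition built so far forces $\exists x_\beta(\varphi_\beta\wedge\varphi'_\beta)\in p_\beta$. Strengthen it by Lemma 4, and append $(s_\beta,\varphi_\beta\wedge\varphi'_\beta)$.

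Thus every $\mathbb P_\alpha$, $\alpha\le\kappa$, is ccc, whatever the bookkeeping.

### The final model

The iterands have size $<\kappa$, and $\kappa^{<\kappa}=\kappa$. The usual counting of names gives $\mathfrak c\le\kappa$, and every set of fewer than $\kappa$ formulas appears at an intermediate stage. Standard bookkeeping at odd stages gives MA($\sigma$-linked) and $\mathfrak c=\kappa$.

At even stages, arrange the following. Whenever $\gamma<\kappa$ and $q\supseteq p_\gamma$ is a complete type in the final model with one additional variable, there is an even $\alpha\ge\gamma$ such that $p_{\alpha+1}$ contains $q$ with that variable renamed $x_\alpha$. This is possible because $q$ is consistent with every later $p_\alpha$, by compactness.

Given $\Sigma$ as in (U), extend it to a complete type $q$ in variables $y_i$, $i<\kappa$. Using the preceding property and the regularity of $\kappa$, recursively choose increasing even ordinals $\alpha_i$ such that $y_i\mapsto x_{\alpha_i}$ carries $q$ into $p_\kappa$. By (∗), the assignments $y_i\mapsto g_{\alpha_i}(n)$ witness (U). ∎

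## 6. Proof of Theorem C

We build a perfectly normal continuum that encodes a function $G:\omega_2\times\omega_2\to2$. A surjection from $\mathbb H^*$ would make $G(\alpha,\beta)$ a Borel function of a real depending on $\alpha$ and a real depending on $\beta$. This kind of obstruction goes back to Kunen [K].

### The generic objects

Let $\Delta=\{-2,-1,0,1,2\}$, and order $Y=\Delta^\omega$ lexicographically. View the Cohen forcing as adding, by finite conditions, points $y_\alpha,z_\beta\in Y$ for $\alpha,\beta<\omega_2$ and a function $G:\omega_2\times\omega_2\to2$. These have three properties.

**(C1)** The points $y_\alpha,z_\beta$ are distinct and not eventually constant. For all $\alpha,\beta$, there are infinitely many $n$ with $y_\alpha(n)=z_\beta(n)=0$.

**(C2)** Every uncountable set of $y_\alpha$'s, or of $z_\beta$'s, is somewhere dense in $Y$. Every uncountable set of pairs $(y_\alpha,z_\beta)$, no two sharing a coordinate, is somewhere dense in $Y^2$.

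**(C3)** There are no Polish space $P$, Borel set $B\subseteq P^2$ and points $u_\alpha,v_\beta\in P$ such that $G(\alpha,\beta)=1\iff(u_\alpha,v_\beta)\in B$ for all $\alpha,\beta$.

Property (C1) is immediate from genericity. For (C2), a closed nowhere dense set is coded using countably many coordinates of the forcing. All but countably many of the given points are Cohen generic over that code, and so avoid the set.

For (C3), we may take $P=2^\omega$. Suppose a condition forces such a representation. Let $S$ be a countable set of coordinates supporting the condition and a name for a code of $B$. Let $S_\alpha$ and $S'_\beta$ be countable supports of names for $u_\alpha$ and $v_\beta$.

Choose $\beta$ such that no $G$-coordinate $(\xi,\beta)$ lies in $S\cup\bigcup_{\alpha<\omega_1}S_\alpha$. Then choose $\alpha<\omega_1$ with $(\alpha,\beta)\notin S'_\beta$. Flipping the bit $G(\alpha,\beta)$ fixes the condition, $B$, $u_\alpha$ and $v_\beta$. This is a contradiction.

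### A zero-dimensional space

Order $\Delta^2$ linearly so that its first sixteen elements $d_1,\dots,d_{16}$ are
$$(1,0),\ (1,1),\ (0,1),\ (-1,1),\ (-1,0),\ (-1,-1),\ (0,-1),\ (1,-1),$$
followed by their doubles in the same order. This sequence goes twice around the origin.

Order $Y^2=(\Delta^2)^\omega$ lexicographically, and write $y,z:Y^2\to Y$ for the projections. Between each pair $l<r$ of adjacent points insert one point $m$, with $y(m)=y(r)$ and $z(m)=z(l)$. This gives a zero-dimensional compact metrizable ordered space $K$ on which $y$ and $z$ are continuous.

Adjacent points of $K$ have the same $y$ or the same $z$. Their coordinates are eventually constant, as are those of $\min K$ and $\max K$. Collapsing each triple $l<m<r$ gives a continuous nondecreasing surjection $\theta:K\to[0,1]$ whose other fibres, including those over $0$ and $1$, are singletons. Put $k_{\alpha\beta}=(y_\alpha,z_\beta)\in K$.

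Let $\hat K\subseteq K\times2^{\omega_2}\times2^{\omega_2}$ be the closed set of all $(k,(a_\alpha),(b_\beta))$ such that:

* $a_\alpha=0$ if $y(k)<y_\alpha$, and $a_\alpha=1$ if $y(k)>y_\alpha$;
* $b_\beta=0$ if $z(k)<z_\beta$, and $b_\beta=1$ if $z(k)>z_\beta$.

A point lies *over* its $K$-coordinate. The symbol $\oplus$ denotes addition modulo 2.

**Lemma 5.** *For each $\alpha,\beta$ there is a continuous $\{0,1\}$-valued function $c_{\alpha\beta}$ on the part of $\hat K$ not over $k_{\alpha\beta}$, equal to $0$ over $\min K$ and to $G(\alpha,\beta)$ over $\max K$, such that, with $c'_{\alpha\beta}=c_{\alpha\beta}\oplus a_\alpha b_\beta$:*

(★) *Over any closed interval of $K$ missing $k_{\alpha\beta}$, if $a_\alpha$ is constant then so is $c_{\alpha\beta}$, and if $b_\beta$ is constant then so is $c'_{\alpha\beta}$.*

*Proof.* Drop the subscripts on $a,b,c$. Every point other than $k_{\alpha\beta}$ lies in a clopen interval over which $a$ or $b$ is constant. Partition the part of $K$ to the left of $k_{\alpha\beta}$ into consecutive such intervals $J_0<J_1<\cdots$.

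Over $J_i$, put $c=\varepsilon_i$ if $a$ is constant, and $c=ab\oplus\varepsilon_i$ otherwise. For either value of the bit $\varepsilon_i$, property (★) holds for subintervals of $J_i$.

Choose $\varepsilon_0$ to get the required value over $\min K$. Choose $\varepsilon_{i+1}$ so that (★) holds for the interval $\{\max J_i,\min J_{i+1}\}$. There are just two points over this interval. If both $a$ and $b$ agree at them, the two requirements in (★) coincide, so a suitable choice always exists.

Any closed interval to the left of $k_{\alpha\beta}$ is the union of a finite overlapping chain of intervals of these two kinds. So (★) holds for it. Treat the right side in the same way, starting from $\max K$. ∎

Let $E\subseteq\hat K\times2^{\omega_2\times\omega_2}$ consist of the points whose coordinate $c_{\alpha\beta}$ has the value given by Lemma 5 whenever the point is not over $k_{\alpha\beta}$. The space $E$ is compact. Define $c'_{\alpha\beta}=c_{\alpha\beta}\oplus a_\alpha b_\beta$ on all of $E$.

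A point of $E$ over $k$ is determined by its *free bits*, which can be chosen arbitrarily. These are $a_\alpha$ if $y(k)=y_\alpha$, $b_\beta$ if $z(k)=z_\beta$, and $c_{\alpha\beta}$ if both hold. By compactness, we get a neighbourhood base at the point by fixing these bits and restricting the $K$-coordinate to a neighbourhood of $k$.

**Lemma 6.** *Fix $\alpha,\beta$, bits $i,j,l$, and a neighbourhood $O$ of $k_{\alpha\beta}$ in $Y^2$. There are cylinders $C,C'\subseteq O$, meeting $\{y_\alpha\}\times Y$ and $Y\times\{z_\beta\}$ respectively, such that*
$$(a_\alpha,b_\beta,c_{\alpha\beta})=(i,j,l)$$
*at every point over $C$ with $a_\alpha=i$, and at every point over $C'$ with $b_\beta=j$.*

*Proof.* By (C1), choose $n$ with $k_{\alpha\beta}(n)=(0,0)$ such that the cylinder determined by $k_{\alpha\beta}|n$ lies in $O$. Let $C_\nu$ be the cylinder determined by $(k_{\alpha\beta}|n)^\frown d_\nu$. Again drop subscripts.

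Over the interval of $K$ spanned by $C_1,C_2$ we have $a=1$. Over that spanned by $C_2,C_3,C_4$ we have $b=1$. Continuing, $a=0$ from $C_4$ to $C_6$, $b=0$ from $C_6$ to $C_8$, and $a=1$ from $C_8$ to $C_{10}$. The pattern then repeats up to $C_{16}$.

Let $\varepsilon$ be the value of $c$ over $C_1$, and put $\bar\varepsilon=\varepsilon\oplus1$. Repeated use of (★) gives:

* Over $C_1,C_5,C_9,C_{13}$, the pair $(a,c)$ has the constant values $(1,\varepsilon),(0,\bar\varepsilon),(1,\bar\varepsilon),(0,\varepsilon)$.
* Over $C_3,C_7,C_{11},C_{15}$, the pair $(b,c')$ has the constant values $(1,\bar\varepsilon),(0,\bar\varepsilon),(1,\varepsilon),(0,\varepsilon)$.

The first four cylinders meet $Y\times\{z_\beta\}$, and the last four meet $\{y_\alpha\}\times Y$. Choose $C'$ with $(a,c)=(i,l)$ and $C$ with $(b,c')=(j,l\oplus ij)$. ∎

**Lemma 7.** *$E$ is hereditarily Lindelöf.*

*Proof.* Otherwise there are points $e_\xi$ and basic neighbourhoods $U_\xi$, for $\xi<\omega_1$, with $e_\eta\notin U_\xi$ whenever $\xi<\eta$. The fibres of $E\to K$ are finite and $K$ is second countable. After thinning out, we may assume:

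* the $e_\xi$ lie over distinct points $k_\xi\in Y^2$;
* all $U_\xi$ use the same open set $O\subseteq K$;
* the $e_\xi$ have the same kinds of free bits, with the same values;
* each of the index sequences $(\alpha_\xi)$ and $(\beta_\xi)$ of these bits, if present, is constant or injective.

If there is no free bit, or just one with constant index, the $U_\xi$ are all equal, a contradiction. If there is just one free bit and its indices are distinct, then $(y_{\alpha_\xi})$ or $(z_{\beta_\xi})$ is a strictly monotone $\omega_1$-sequence in $Y$, which is impossible.

So $k_\xi=k_{\alpha_\xi\beta_\xi}$, with free bits $(i,j,l)$. Let $L=\{y_\alpha\}\times Y$ if $\alpha_\xi$ is constantly $\alpha$, let $L=Y\times\{z_\beta\}$ if $\beta_\xi$ is constantly $\beta$, and let $L=Y^2$ otherwise.

Discard countably many indices so that every open set containing one $k_\xi$ contains uncountably many. By (C2), these points are dense in some nonempty relatively open $V\subseteq L$. Fix $k_\xi\in V$. Apply Lemma 6 at $k_\xi$, with a neighbourhood contained in $O$ whose trace on $L$ lies in $V$.

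In the first case put $V'=C\cap L$, and in the second put $V'=C'\cap L$. In the third, let $V'$ be the part of $C$ where $y>y_{\alpha_\xi}$ if $i=1$, or where $y<y_{\alpha_\xi}$ if $i=0$. This part is nonempty because $y_{\alpha_\xi}$ is not eventually constant.

In every case, $V'$ is a nonempty relatively open subset of $V$, and every $e_\eta$ over $V'$ belongs to $U_\xi$. Some such $\eta$ exceeds $\xi$, a contradiction. ∎

### The continuum

Let $X$ be the image of $E\times[0,1]$ under the continuous map into a cube with coordinates
$$\theta,\quad t,\quad u_\alpha=(1-t)a_\alpha,\quad v_\beta=t\,b_\beta,\quad w_{\alpha\beta}=(1-t)c_{\alpha\beta},\quad w'_{\alpha\beta}=t\,c'_{\alpha\beta}.$$
Here $t$ is the coordinate in $[0,1]$. Being hereditarily Lindelöf is preserved by products with second-countable spaces and by continuous images. So the compact space $X$ is perfectly normal.

We show that $\theta:X\to[0,1]$ has connected fibres, which implies that $X$ is connected. Each $e\in E$ gives an arc in $X$. Two arcs with the same $\theta$-value share their end at $t=0$ if all their $a$- and $c$-bits agree. They share their end at $t=1$ if all their $b$- and $c'$-bits agree.

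Let $e,e'$ lie over one point of $K$ or over adjacent points, and suppose they do not lie over $k_{\alpha\beta}$. Then $a_\alpha$ or $b_\beta$ is constant over that one- or two-point interval. So (★) gives
$$a_\alpha(e)=a_\alpha(e')\Rightarrow c_{\alpha\beta}(e)=c_{\alpha\beta}(e'),\qquad b_\beta(e)=b_\beta(e')\Rightarrow c'_{\alpha\beta}(e)=c'_{\alpha\beta}(e').$$
Hence arcs over adjacent points meet, and so do the two arcs over a point with exactly one free bit.

Over $k_{\alpha\beta}$ there are eight arcs, indexed by the free bits $(a,b,c)$. The arc $(a,b,c)$ meets $(a,b\oplus1,c)$ at $t=0$, and meets $(a\oplus1,b,c\oplus b)$ at $t=1$. These two moves connect all eight triples. Thus all fibres are connected, and $X$ is a continuum.

### There is no surjection from $\mathbb H^*$

Suppose $Q:\mathbb H^*\to X$ is a continuous surjection. Compose each coordinate function with $Q$, extend it to a map $\beta\mathbb H\to[0,1]$, and restrict it to $\mathbb H$. Keep the same letters for the resulting members of $P=C(\mathbb H,[0,1])$. This is a Polish space in the compact-open topology.

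For $i=0,1$, choose $r^i_n\to\infty$ with $(\theta,t)(r^i_n)\to(i,0)$. Exactly one point of $X$ has $(\theta,t)=(i,0)$. So Lemma 5 gives, for all $\alpha,\beta$,
$$w_{\alpha\beta}(r^0_n)\to0,\qquad w_{\alpha\beta}(r^1_n)\to G(\alpha,\beta).$$

Consider the compact set
$$S=\{(\tau,\ (1-\tau)a,\ \tau b,\ (1-\tau)c,\ \tau(c\oplus ab)):\tau\in[0,1],\ a,b,c\in\{0,1\}\}.$$
For $i=0,1$, let $A_i$ be the set of $(u,v)\in P^2$ for which there exist $w,w'\in P$ with
$$\lim_{r\to\infty}\operatorname{dist}\big((t,u,v,w,w')(r),S\big)=0,\qquad w(r^0_n)\to0,\qquad w(r_n^1)\to i.$$
Both sets are analytic, and $(u_\alpha,v_\beta)\in A_{G(\alpha,\beta)}$.

They are also disjoint. Suppose $(w,w')$ and $(\tilde w,\tilde w')$ are witnesses for the same pair $(u,v)$, and put
$$d=|w-\tilde w|+|w'-\tilde w'|.$$
For two points of $S$ with the same first three coordinates, the corresponding sum is $0$ or $1$. So every cluster value of $d$ at infinity is $0$ or $1$. Since $d$ is continuous on $\mathbb H$, it has a limit at infinity.

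Along $r^0_n$ we have $t\to0$, hence $w',\tilde w'\to0$. We also have $w,\tilde w\to0$ there. So the limit of $d$ is $0$, and $w$ and $\tilde w$ have the same limit along $r^1_n$. This proves disjointness.

By Luzin's separation theorem, some Borel set $B$ contains $A_1$ and misses $A_0$. Then $G(\alpha,\beta)=1$ if and only if $(u_\alpha,v_\beta)\in B$, contradicting (C3). ∎
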